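\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\Ck{{\rm C}_\kappa}
\def\Cbi{{\rm C}_{\rm b}^\infty}
\def\Lipb{{\rm Lip}_{\rm b}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Leb}{Leb}
\def\d{{\rm d}}
\def\L{\mathcal{L}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\begin{document}

\title[Chernoff approximation]{A short proof of the Chernoff approximation for convex monotone semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
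 Blessing and Kupper proved that the iterates of a suitable family $(I(t))_{t\geq 0}$ of convex
 monotone operators converge in the mixed topology to a semigroup, and that the values of $I'(0)$
 on smooth functions determine this semigroup. We give a short and self-contained proof under the
 same hypotheses. The main step compares two semigroups along an orbit which has been mollified
 in space. This removes the need for $\Gamma$-generators, for extensions to semicontinuous
 functions and for the identification of upper Lipschitz sets. Beyond elementary real analysis,
 only the Arzel\`a--Ascoli theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we give an elementary proof of the main theorem of Blessing and
Kupper~\cite[Theorem~2.9]{BK}, a nonlinear counterpart of Chernoff's product
formula~\cite{Chernoff}. It concerns convex monotone operators $(I(t))_{t\geq 0}$ on a weighted
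space of continuous functions on $\R^d$ and asserts that
\begin{equation} \label{eq:intro}
 S(t)f:=\lim_{n\to\infty}I(h_n)^{\lfloor t/h_n\rfloor}f, \quad\mbox{where } h_n\to 0,
\end{equation}
exists and defines a semigroup whose generator extends $I'(0)$. Moreover, the restriction
of $I'(0)$ to smooth functions determines the limit. The law of large numbers and the central
limit theorem for convex expectations in~\cite{BK} are instances of this result. Any proof by
compactness has two tasks: it must produce limit points and show that there is only one.

The second task is the hard one, because the orbit of a smooth function need not stay in the
domain of the generator. Blessing, Denk, Kupper and Nendel~\cite{BDKN} deal with this by extending
the semigroup to upper semicontinuous functions, introducing a $\Gamma$-generator on the invariant
upper Lipschitz set, proving a comparison principle for that generator and approximating it by its
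values on smooth functions. The proof in~\cite{BK} combines this theory with a theorem on the
equality of upper Lipschitz sets. The later versions known to us go through the $\Gamma$-generator
as well, see the published form of~\cite{BDKN} and the stability theory in~\cite{BKN}, on which
the recent articles~\cite{BSS,FKN} rely.

Our argument evaluates generators only at smooth functions. To explain it, suppose that the
generators of two semigroups $S_1$ and $S_2$ satisfy $A_1\leq A_2$ on smooth functions and that
$S_2$ commutes with translations. Let $v(s):=(S_2(s)f)*\eta$ for a mollifier $\eta$ on $\R^d$. Then,
\begin{equation} \label{eq:idea}
 S_1(h)v(s)\leq S_2(h)v(s)+o(h)\leq v(s+h)+o(h).
\end{equation}
The first inequality holds because $v(s)$ is smooth, and the second one is Jensen's inequality.
It follows that $s\mapsto S_1(t-s)v(s)$ is non-decreasing, so that $S_1(t)v(0)\leq v(t)$.
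Only now do we remove the mollifier, which gives $S_1(t)f\leq S_2(t)f$. The function $v$ is never
differentiated in time and the error terms need not be uniform in $s$. Theorem~\ref{thm:comp}
carries this out under an approximate form of translation invariance. It contains the comparison
principle~\cite[Theorem~2.6]{BK}.

For the first task, we keep the compactness strategy of~\cite{BK0,BDKN,BKN}, but regard the
iterates as real-valued functions of time, initial datum and space simultaneously. The
Arzel\`a--Ascoli theorem then yields a jointly continuous limit. No extension from dense sets of
times and functions is needed, and the semigroup law follows at once, see Theorem~\ref{thm:cher}.

The ingredients of inequality~\eqref{eq:idea} have a history. Mollifying a solution of a convex
equation to obtain a smooth one-sided solution is Krylov's method for error bounds~\cite{Krylov},
see also Barles and Jakobsen~\cite{BJ}. For convex monotone semigroups, Jensen's inequality is
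combined with a shift condition in~\cite{BDKN} and in the proof of~\cite[Theorem~2.5]{BK}.
Closest to our argument is the work of Blessing, Jiang, Kupper and Liang~\cite{BJKL}, who mollify
orbits in time and space to obtain rates in equation~\eqref{eq:intro}. They impose additional
quantitative consistency conditions and take the theorem proved here as an input. Interpolating by
$S_1(t-s)v(s)$ is the classical uniqueness argument for linear semigroups, see~\cite{EN}, and
uniqueness theorems for convex semigroups appear already in~\cite{DKN}. Finally, our computation
of the generator is a discrete two-sided version of~\cite[Lemma~2.3]{BK}. What we add is the
observation that these elementary devices, used in the order above, prove the whole theorem.
No result from these articles is used in the proofs.

\section{Convex monotone semigroups}

We work in the setting of~\cite{BK}. Fix a bounded continuous weight
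$\kappa\colon\R^d\to (0,\infty)$ such that
\[ c_\kappa:=\sup_{x\in\R^d}\sup_{|y|\leq 1}\frac{\kappa(x)}{\kappa(x-y)}<\infty. \]
We write $\Ck$ for the continuous functions $f\colon\R^d\to\R$ with finite norm
$\|f\|_\kappa:=\sup|f|\kappa$ and set $B_{\Ck}(r):=\{f\in\Ck\colon\|f\|_\kappa\leq r\}$.
The shifts $(\tau_y f)(x):=f(x+y)$ satisfy
\begin{equation} \label{eq:kappa}
 \|\tau_y f\|_\kappa\leq c_\kappa\|f\|_\kappa \quad\mbox{for } |y|\leq 1.
\end{equation}
For a compact set $K\Subset\R^d$, put $\|f\|_{\infty,K}:=\sup_K|f|$. Convergence $f_n\to f$ in $\Ck$
always means
\[ \sup_{n\in\N}\|f_n\|_\kappa<\infty \quad\mbox{and}\quad
	\|f_n-f\|_{\infty,K}\to 0 \quad\mbox{for all } K\Subset\R^d, \]
and a limit as $h\downarrow 0$ is a limit along every positive null sequence. This is convergence
in the mixed topology, see~\cite{GNR}. Inequalities and integrals of functions are pointwise, and
convexity and monotonicity of operators refer to the pointwise order. The set $\Lipb(r)$ is formed
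by the $r$-Lipschitz functions with $|f|\leq r$, and $\Lipb:=\bigcup_{r\geq 0}\Lipb(r)$. By $\Cbi$
we mean the smooth functions which are bounded together with all their derivatives. Cutting off
and mollifying shows that each $f\in B_{\Ck}(r)$ is the limit of a sequence in
$\Cbi\cap B_{\Ck}(r+1)$.

\subsection{The comparison principle}

We first fix the terminology.

\begin{definition}
 For operators $(I(t))_{t\geq 0}$ on $\Ck$ with $I(0)=\id$, we set
 \[ I'(0)f:=\lim_{h\downarrow 0}\frac{I(h)f-f}{h} \]
 whenever this limit exists in $\Ck$. The Lipschitz set and the upper Lipschitz set are
 \begin{align*}
  \L^I &:=\{f\in\Ck\colon\|I(h)f-f\|_\kappa=O(h) \mbox{ as } h\downarrow 0\}, \\
  \L^I_+ &:=\{f\in\Ck\colon\|(I(h)f-f)^+\|_\kappa=O(h) \mbox{ as } h\downarrow 0\}.
 \end{align*}
\end{definition}

Convergent sequences are bounded, so the existence of $I'(0)f$ implies $f\in\L^I$.

\begin{definition}
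 Operators $(S(t))_{t\geq 0}$ on $\Ck$ form a convex monotone semigroup if each of them is convex
 and monotone, $S(0)=\id$ and $S(s+t)=S(s)S(t)$ for $s,t\geq 0$. The generator is $A:=S'(0)$ and
 its domain is denoted by $D(A)$. We call the semigroup regular if it has the following two
 properties:
 \begin{itemize}
  \item[(R1)] Given $r,T\geq 0$, there is $c\geq 0$ such that
   $\|S(t)f-S(t)g\|_\kappa\leq c\|f-g\|_\kappa$ for $t\in [0,T]$ and $f,g\in B_{\Ck}(r)$.
  \item[(R2)] If $t_n\to t$ and $f_n\to f$, then $S(t_n)f_n\to S(t)f$.
 \end{itemize}
\end{definition}

Property~(R2) includes strong continuity, i.e., continuity of all orbits $t\mapsto S(t)f$.

\begin{theorem} \label{thm:comp}
 Consider regular convex monotone semigroups $(S_1(t))_{t\geq 0}$ and $(S_2(t))_{t\geq 0}$ with
 generators $A_1$ and $A_2$, and assume the following:
 \begin{itemize}
  \item[(i)] Each $g\in\Cbi$ lies in $D(A_1)\cap D(A_2)$ and satisfies $A_1g\leq A_2g$.
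  \item[(ii)] The operators $S_2(t)$ map $\Lipb$ into itself.
  \item[(iii)] Given $g\in\Lipb$ and $\epsilon>0$, there is $\delta>0$ such that
   \begin{equation} \label{eq:shift}
    S_2(h)(\tau_y g)\leq\tau_y S_2(h)g+\frac{\epsilon h}{\kappa}
    \quad\mbox{for all } h\in [0,\delta] \mbox{ and } |y|\leq\delta.
   \end{equation}
 \end{itemize}
 Then, $S_1(t)f\leq S_2(t)f$ for all $t\geq 0$ and $f\in\Ck$.
\end{theorem}

Since $\delta$ may depend on $g$, one mollifier need not be suitable along the entire orbit.
We therefore let $S_1$ run only during the set $G_m$ of times at which the $m$-th mollifier is
suitable. In the application to Theorem~\ref{thm:cher}, this set is the whole interval for
large~$m$. A reader who is only interested in that case may take $G_m=[0,t]$, $\theta(s)=t-s$ and
$\sigma=h$ below.

\begin{proof}
 By~(R2), we may assume that $f\in\Cbi$. Fix $t>0$, $x\in\R^d$ and $\epsilon>0$.

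 First, we mollify the orbit $u(s):=S_2(s)f\in\Lipb$. For $m\in\N$, choose a smooth probability
 density $\eta_m$ supported in $\{|y|\leq 1/m\}$ and put
 \[ v_m(s):=\int_{\R^d}\tau_y u(s)\,\eta_m(y)\,\d y\in\Cbi. \]
 Then, $v_m(s)\to u(s)$ as $m\to\infty$. Since $u(s+h)-u(s)=S_2(s)S_2(h)f-S_2(s)f$ and
 $f\in\L^{S_2}$, property~(R1) shows that $u$ is Lipschitz on $[0,t]$ in the norm $\|\cdot\|_\kappa$.
 By inequality~\eqref{eq:kappa}, there is a constant $M$, independent of $m$ and $\epsilon$, with
 \begin{equation} \label{eq:M}
  \|v_m(s)\|_\kappa\leq M \quad\mbox{and}\quad \|v_m(s)-v_m(s')\|_\kappa\leq M|s-s'|
  \quad\mbox{for } s,s'\in [0,t].
 \end{equation}
 Let $G_m$ be the set of those $s\in [0,t]$ for which inequality~\eqref{eq:shift} holds with
 $g=u(s)$ and $\delta=1/m$. These sets are closed by~(R2) and increase to $[0,t]$ by
 condition~(iii). For $s\in G_m$ and $h\in [0,1/m]$, we have
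 \begin{equation} \label{eq:jensen}
  S_2(h)v_m(s)\leq v_m(s+h)+\frac{\epsilon h}{\kappa}.
 \end{equation}
 Indeed, for finitely many points $|y_i|\leq 1/m$ and weights $a_i\geq 0$ with sum one, convexity
 and inequality~\eqref{eq:shift} give
 \[ S_2(h)\Big(\sum_i a_i\tau_{y_i}u(s)\Big)\leq\sum_i a_i\tau_{y_i}u(s+h)+\frac{\epsilon h}{\kappa}. \]
 As $u(s)$ and $u(s+h)$ are Lipschitz functions, Riemann sums of this form converge uniformly to
 $v_m(s)$ and $v_m(s+h)$, and~(R2) allows us to pass to the limit.

 Second, we fix $m$, write $v:=v_m$ and study the continuous function
 \[ \phi(s):=\big(S_1(\theta(s))v(s)\big)(x), \quad\mbox{where } \theta(s):=\Leb(G_m\cap [s,t]) \]
 and $\Leb$ is the Lebesgue measure. Fix $s\in [0,t)$. For small $h>0$, put
 \[ \sigma:=\theta(s)-\theta(s+h)\in [0,h] \quad\mbox{and}\quad
 	q_h:=\frac{\big(S_1(\sigma)v(s)-S_2(\sigma)v(s)\big)^+}{h}. \]
 Since $\sigma\leq h$, condition~(i) for the single function $v(s)\in\Cbi$ yields $q_h\to 0$ as
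 $h\downarrow 0$. Moreover, for small $h$, inequality~\eqref{eq:jensen} is valid with $\sigma$ in
 place of $h$: either $s\in G_m$, or $\sigma=0$ because $G_m$ is closed. Together with the
 estimates~\eqref{eq:M}, this gives
 \[ S_1(\sigma)v(s)\leq v(s+h)+hq_h+\frac{\epsilon h+M(h-\sigma)}{\kappa}. \]
 We apply the monotone operator $\Phi_h:=S_1(\theta(s+h))$ and evaluate at $x$. The left-hand side
 becomes $\phi(s)$. Let $c$ be the constant in~(R1) for $S_1$, $r=M+1$ and $T=t$, divided by
 $\kappa(x)$. For small $h$, property~(R1) and Lemma~\ref{lem:convex} imply
 \begin{align*}
  \phi(s)-c\big(\epsilon h+M(h-\sigma)\big)
  &\leq\big(\Phi_h(v(s+h)+hq_h)\big)(x) \\
  &\leq\phi(s+h)+h\big(\Phi_h(v(s+h)+q_h)-\Phi_h v(s+h)\big)(x).
 \end{align*}
 By~(R2), both terms in the last bracket converge to $S_1(\theta(s))v(s)$, so the last summand is
 $o(h)$. Hence, the lower right derivative of the continuous function
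 \[ \psi(s):=\phi(s)+c\big(\epsilon s+M(s+\theta(s))\big) \]
 is non-negative on $[0,t)$. Lemma~\ref{lem:dini} yields $\psi(0)\leq\psi(t)$, that is,
 \[ \big(S_1(\Leb(G_m))v_m(0)\big)(x)\leq (v_m(t))(x)+c\epsilon t+cM\big(t-\Leb(G_m)\big). \]
 As $m\to\infty$, we have $\Leb(G_m)\to t$ and~(R2) gives
 $(S_1(t)f)(x)\leq (S_2(t)f)(x)+c\epsilon t$. Since $c$ does not depend on $\epsilon$, the proof
 is complete.
\end{proof}

\begin{remark}
 In~\cite[Theorem~2.6]{BK}, both semigroups are strongly continuous and satisfy~(R1) and the
 estimate in Theorem~\ref{thm:cher}(iii) below. That estimate gives $S_i(t_n)f_n-S_i(t_n)f\to 0$
 whenever $t_n\to t$ and $f_n\to f$, so both are regular. The remaining hypotheses there imply our
 conditions~(i)--(iii) for either order of the semigroups. Thus, their conclusion $S_1=S_2$ follows
 by applying Theorem~\ref{thm:comp} twice.
\end{remark}

\subsection{Convergence of the iterates}

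Fix step sizes $h_n\in (0,1]$ with $h_n\to 0$. For operators $(I(t))_{t\geq 0}$ on $\Ck$, we write
\[ I(\pi_n^t):=I(h_n)^{k_n^t}, \quad\mbox{where } k_n^t:=\lfloor t/h_n\rfloor. \]
The hypotheses are those of~\cite[Assumption~2.7]{BK}.

\begin{assumption} \label{ass:cher}
 There are constants $\omega,L\geq 0$, $t_0>0$ and $\delta\in (0,1]$ for which the operators
 $I(t)\colon\Ck\to\Ck$ have the following properties:
 \begin{itemize}
  \item[(i)] $I(0)=\id$.
  \item[(ii)] Each $I(t)$ is convex, monotone and maps $0$ to $0$.
  \item[(iii)] $\|I(t)f-I(t)g\|_\kappa\leq e^{\omega t}\|f-g\|_\kappa$ for $t\in [0,1]$ and $f,g\in\Ck$.
  \item[(iv)] $\|I(t)(\tau_x f)-\tau_x I(t)f\|_\kappa\leq Lrt|x|$ for $t\in [0,t_0]$, $|x|\leq\delta$,
   $r\geq 0$ and $f\in\Lipb(r)$.
  \item[(v)] $I'(0)f$ exists for every $f\in\Cbi$.
  \item[(vi)] Given $\epsilon>0$, $r,T\geq 0$ and $K\Subset\R^d$, there are $c\geq 0$ and
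   $K'\Subset\R^d$ such that
   \[ \|I(\pi_n^t)f-I(\pi_n^t)g\|_{\infty,K}\leq c\|f-g\|_{\infty,K'}+\epsilon \]
   whenever $n\in\N$, $t\in [0,T]$ and $f,g\in B_{\Ck}(r)$.
  \item[(vii)] $I(t)$ maps $\Lipb(r)$ into $\Lipb(e^{\omega t}r)$ for $r,t\geq 0$.
 \end{itemize}
\end{assumption}

\begin{remark}
 We have corrected two misprints in~\cite{BK}. The constant $c$ in condition~(vi) is announced
 there but missing from the inequality, and including it only weakens the hypothesis. Furthermore,
 the ball $B_{\Ck}(r)$ is printed with the unweighted norm, whereas~\cite{BDKN} and the restatement
 of the theorem in~\cite{BJKL} use $\|\cdot\|_\kappa$. The weight is necessary. To see this, let
 $\kappa(x):=(1+|x|)^{-1}$, $h_n:=1/n$ and $I(t)f:=f+a(t)\limsup_{|x|\to\infty}(f\kappa)(x)$, where
 $a(t):=t$ if $1/t$ is an even integer and $a(t):=0$ otherwise. These operators fix all bounded
 functions and satisfy the assumption with unweighted balls, but $I(\pi_n^1)\frac{1}{\kappa}$
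 alternates between $\frac{1}{\kappa}$ and $\frac{1}{\kappa}+1$.
\end{remark}

The next statement is~\cite[Theorem~2.9]{BK}, with $e^{\omega t}$ instead of $e^{2\omega t}$ in
part~(v).

\begin{theorem} \label{thm:cher}
 Under Assumption~\ref{ass:cher}, the limit
 \begin{equation} \label{eq:cher}
  S(t)f:=\lim_{n\to\infty}I(\pi_n^t)f
 \end{equation}
 exists for all $t\geq 0$ and $f\in\Ck$. It defines a convex monotone semigroup which is regular,
 hence strongly continuous, and satisfies the following:
 \begin{itemize}
  \item[(i)] Whenever $I'(0)f$ exists, and in particular for $f\in\Cbi$, we have $f\in D(A)$ and
   $Af=I'(0)f$.
  \item[(ii)] $\|S(t)f-S(t)g\|_\kappa\leq e^{\omega t}\|f-g\|_\kappa$ for $t\geq 0$ and $f,g\in\Ck$.
  \item[(iii)] Given $\epsilon>0$, $r,T\geq 0$ and $K\Subset\R^d$, there are $c\geq 0$ and
   $K'\Subset\R^d$ such that
   \[ \|S(t)f-S(t)g\|_{\infty,K}\leq c\|f-g\|_{\infty,K'}+\epsilon
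   	\quad\mbox{for } t\in [0,T] \mbox{ and } f,g\in B_{\Ck}(r). \]
  \item[(iv)] $\L^I\subset\L^S$ and $\L^I_+\subset\L^S_+$, and each $S(t)$ leaves $\L^S$ and $\L^S_+$
   invariant.
  \item[(v)] If $r,t\geq 0$ and $f\in\Lipb(r)$, then $S(t)f\in\Lipb(e^{\omega t}r)$ and
   \[ \|S(t)(\tau_x f)-\tau_x S(t)f\|_\kappa\leq Lrte^{\omega t}|x| \quad\mbox{for } |x|\leq\delta. \]
 \end{itemize}
\end{theorem}
\begin{proof}
 First, we iterate the one-step estimates. Write $I_n:=I(h_n)$ and let $p(f)$ stand for either
 $\|f\|_\kappa$ or $\|f^+\|_\kappa$. In both cases, $p$ is subadditive and lower semicontinuous under
 pointwise convergence. Since $I_nf\leq I_n(g+(f-g)^+)$, Assumption~\ref{ass:cher}(iii) gives
 $p(I_nf-I_ng)\leq e^{\omega h_n}p(f-g)$. For integers $0\leq j\leq k$ and $t:=kh_n$, it follows that
 \begin{align}
  p(I_n^kf-I_n^kg) &\leq e^{\omega t}p(f-g), \label{eq:lip} \\
  p(I_n^kf-I_n^jf) &\leq\sum_{i=j}^{k-1}p(I_n^iI_nf-I_n^if)\leq (k-j)e^{\omega t}p(I_nf-f). \label{eq:time}
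 \end{align}
 For $f\in\Lipb(r)$, Assumption~\ref{ass:cher}(vii) yields
 \begin{equation} \label{eq:space}
  I_n^kf\in\Lipb(e^{\omega t}r).
 \end{equation}
 If also $h_n\leq t_0$ and $|x|\leq\delta$, we telescope along $I_n^{k-i}\tau_xI_n^if$ and use
 Assumption~\ref{ass:cher}(iv) to obtain
 \begin{equation} \label{eq:comm}
  \|I_n^k\tau_xf-\tau_xI_n^kf\|_\kappa
  \leq\sum_{i=0}^{k-1}e^{\omega(k-1-i)h_n}\|I_n\tau_xI_n^if-\tau_xI_nI_n^if\|_\kappa
  \leq Lrte^{\omega t}|x|.
 \end{equation}

 Second, we construct limit points. Put $F_n(kh_n,f,x):=(I_n^kf)(x)$ and interpolate linearly in the
 first variable. For $r\in\N$, we consider $F_n$ on
 \[ Z_r:=[0,\infty)\times B_{\Ck}(r)\times\R^d, \]
 which is separable and metrizable when $B_{\Ck}(r)$ carries the topology of locally uniform
 convergence. The sequence $(F_n)_{n\in\N}$ is pointwise bounded by inequality~\eqref{eq:lip} and
 $I_n0=0$. To prove equicontinuity at $(t,f,x)\in Z_r$, let $\epsilon>0$ and let $K$ be the closed
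 unit ball around $x$. Take $c$ and $K'$ from Assumption~\ref{ass:cher}(vi) for the radius $r+1$ and
 $T=t+2$, and choose $g\in\Cbi\cap B_{\Ck}(r+1)$ with $c\|f-g\|_{\infty,K'}<\epsilon$. The conditions
 $t'\leq t+1$, $c\|f'-g\|_{\infty,K'}<\epsilon$ and $x'\in K$ describe a neighbourhood of $(t,f,x)$
 on which
 \[ |F_n(t',f',x')-F_n(t',g,x')|\leq 2\epsilon \quad\mbox{for all } n\in\N. \]
 Assumption~\ref{ass:cher}(v) implies $\sup_n\|I_ng-g\|_\kappa/h_n<\infty$. Thus,
 by~\eqref{eq:time} and~\eqref{eq:space}, the functions $F_n(\cdot,g,\cdot)$ have a common Lipschitz
 constant on $[0,t+1]\times K$. This proves equicontinuity.

 By Theorem~\ref{thm:AA} and a diagonal argument over $r\in\N$, every subsequence has a further
 subsequence along which $F_n$ converges, uniformly on the compact subsets of each $Z_r$, to a
 function $F$ which is continuous on each $Z_r$. We call $S(t)f:=F(t,f,\cdot)$ a limit point. A
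 convergent sequence forms a compact set together with its limit, and inequality~\eqref{eq:lip}
 provides the norm bounds. Hence, $S(t)$ maps $\Ck$ into itself, property~(R2) holds and, along the
 chosen subsequence,
 \begin{equation} \label{eq:cont}
  I(\pi_n^{t_n})f_n\to S(t)f \quad\mbox{whenever } t_n\to t \mbox{ and } f_n\to f.
 \end{equation}
 Applying this to both sides of $I(\pi_n^s)I(\pi_n^t)f=I(\pi_n^{t_n})f$, where
 $t_n:=(k_n^s+k_n^t)h_n$, gives $S(s)S(t)f=S(s+t)f$. The identity $S(0)=\id$, convexity and
 monotonicity pass to the limit. So do inequality~\eqref{eq:lip}, Assumption~\ref{ass:cher}(vi) and
 the estimates~\eqref{eq:space} and~\eqref{eq:comm}, which yields~(ii), (iii) and~(v). In particular,
 the semigroup is regular. Furthermore, the inequalities~\eqref{eq:time} and~\eqref{eq:lip} imply
 \begin{align*}
  p(S(t)f-f) &\leq te^{\omega t}\limsup_{h\downarrow 0}\frac{p(I(h)f-f)}{h}, \\
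  p(S(s)S(t)f-S(t)f) &=p(S(t)S(s)f-S(t)f)\leq e^{\omega t}p(S(s)f-f)
 \end{align*}
 for $s,t>0$. The two choices of $p$ give~(iv).

 Third, we show that every limit point satisfies~(i). Suppose that $q:=I'(0)f$ exists, so that
 $I_nf=f+h_nq_n$ with $q_n\to q$. By Lemma~\ref{lem:convex},
 \[ h_n\big(I_n^jf-I_n^j(f-q_n)\big)\leq I_n^{j+1}f-I_n^jf\leq h_n\big(I_n^j(f+q_n)-I_n^jf\big). \]
 We sum over $0\leq j<k_n^t$. Since $I(\pi_n^s)=I_n^j$ for $s\in [jh_n,(j+1)h_n)$, the outer sums
 are integrals over $s\in [0,k_n^th_n]$. Using~\eqref{eq:lip}, \eqref{eq:cont} and dominated
 convergence at each point of $\R^d$, we obtain
 \[ \frac{1}{t}\int_0^t\big(S(s)f-S(s)(f-q)\big)\,\d s\leq\frac{S(t)f-f}{t}
 	\leq\frac{1}{t}\int_0^t\big(S(s)(f+q)-S(s)f\big)\,\d s. \]
 Both integrands have norm at most $e^{\omega s}\|q\|_\kappa$ and tend to $q$ locally uniformly as
 $s\downarrow 0$. Therefore, $f\in D(A)$ and $Af=q$.

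 Fourth, by~(i) and~(v), any two limit points satisfy the hypotheses of Theorem~\ref{thm:comp} in
 either order. Hence, there is only one limit point, and the whole sequence in
 equation~\eqref{eq:cher} converges.
\end{proof}

We finally recover~\cite[Corollary~2.10]{BK}. It shows that the semigroup depends only on the
restriction of $I'(0)$ to $\Cbi$.

\begin{corollary} \label{cor:IJ}
 Suppose that $(I(t))_{t\geq 0}$ and $(J(t))_{t\geq 0}$ satisfy Assumption~\ref{ass:cher}, possibly
 with different constants and step sizes, and denote their limits by $(S_I(t))_{t\geq 0}$ and
 $(S_J(t))_{t\geq 0}$. If $I'(0)\leq J'(0)$ on $\Cbi$, then $S_I(t)f\leq S_J(t)f$ for all $t\geq 0$
 and $f\in\Ck$.
\end{corollary}
\begin{proof}
 By Theorem~\ref{thm:cher}(i) and~(v), Theorem~\ref{thm:comp} applies with $S_1=S_I$ and $S_2=S_J$.
\end{proof}

\section{Conclusion}

We have proved the comparison principle and the approximation theorem of~\cite{BK} without
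introducing a weak notion of the generator. The limit theorems in~\cite[Sections~3 and~4]{BK} are
obtained there by checking Assumption~\ref{ass:cher}, so they do not depend on
$\Gamma$-generators either.

The same proof gives convergence in the later formulation~\cite[Assumption~2.2]{BSS}. There, one
starts from a sequence $(I_n)_{n\in\N}$, defines $I'(0)f:=\lim_{n\to\infty}(I_nf-f)/h_n$ and weakens
Assumption~\ref{ass:cher}(iv) as follows: for every $\epsilon>0$, there are $\delta>0$ and
$n_0\in\N$ such that $\|(I_n\tau_xf-\tau_xI_nf)^+\|_\kappa\leq r\epsilon h_n$ for $n\geq n_0$,
$|x|\leq\delta$, $r\geq 0$ and $f\in\Lipb(r)$. It suffices to estimate the telescoping sum in
inequality~\eqref{eq:comm} with $p(f)=\|f^+\|_\kappa$. The resulting bound $r\epsilon te^{\omega t}$
still implies the one-sided condition~\eqref{eq:shift}.

\appendix

\section{Tools from real analysis}

\begin{lemma} \label{lem:convex}
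 If $\Phi\colon\Ck\to\Ck$ is convex, $g,q\in\Ck$ and $h\in (0,1]$, then
 \[ \Phi g-\Phi(g-q)\leq\frac{\Phi(g+hq)-\Phi g}{h}\leq\Phi(g+q)-\Phi g. \]
\end{lemma}
\begin{proof}
 At a point $x$, the three expressions are the difference quotients at zero of the convex function
 $\lambda\mapsto(\Phi(g+\lambda q))(x)$ for the increments $-1<h\leq 1$.
\end{proof}

\begin{lemma} \label{lem:dini}
 If $\psi\colon [0,t]\to\R$ is continuous and
 $\liminf_{h\downarrow 0}(\psi(s+h)-\psi(s))/h\geq 0$ for all $s\in [0,t)$, then $\psi(0)\leq\psi(t)$.
\end{lemma}
\begin{proof}
 For $\gamma>0$, the function $s\mapsto\psi(s)+\gamma s$ cannot attain its maximum in $[0,t)$.
 Hence, $\psi(0)\leq\psi(t)+\gamma t$, and we let $\gamma\downarrow 0$.
\end{proof}

We use the Arzel\`a--Ascoli theorem in the following form, see~\cite[Chapter~7]{Royden}.

\begin{theorem} \label{thm:AA}
 Suppose that a sequence of real-valued functions on a separable metric space is bounded and
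 equicontinuous at every point. Then, a subsequence converges to a continuous function, uniformly
 on every compact subset.
\end{theorem}

\end{document}
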